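\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,bm,enumerate}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\LL}{\mathbb L}
\newcommand{\PP}{\mathbb P}
\newcommand{\K}{\mathcal K}
\newcommand{\KS}{\mathcal K_{\mathrm{Sp}}}
\newcommand{\KO}{\mathcal K_{\mathrm O}}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\FL}{F\!L}
\newcommand{\Wr}{\operatorname{Wr}}
\newcommand{\Wd}{\operatorname{Wr}^\dag}
\newcommand{\spn}{\operatorname{span}_{\C}}

\title{Cyclotomic Populations and Isotropic Flags: a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

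\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Varchenko and Young
that a population of solutions to the cyclotomic Bethe equations of type $A$
is a variety of isotropic flags in a $\Z_2$-graded space of quasi-polynomials.
All the weights at the origin which they allow are covered. The space and its
ramification are obtained from an integration by parts. Its self-duality, the
symmetries of its bilinear form, and the criterion for a flag to be isotropic
all come from a row expansion of the Wronskian.
\end{abstract}

\maketitle

\section{Introduction}

Let $\alpha_1,\dots,\alpha_R$ be the simple roots of $\mathfrak{sl}_{R+1}$,
and let $\sigma$ be the diagram automorphism, which exchanges the nodes $k$ and
$\bar k:=R+1-k$. Fix dominant integral weights $\Lambda_1,\dots,\Lambda_N$, a
$\sigma$-invariant weight $\Lambda_0$, and nonzero complex numbers
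$z_1,\dots,z_N$ with distinct squares. Our subject is the system
\begin{gather}\label{be}
\frac{\langle\Lambda_0,\alpha^\vee_{\mathsf c(j)}\rangle}{t_j}
+\sum_{s=1}^N\left(
\frac{\langle\Lambda_s,\alpha^\vee_{\mathsf c(j)}\rangle}{t_j-z_s}
+\frac{\langle\sigma\Lambda_s,\alpha^\vee_{\mathsf c(j)}\rangle}{t_j+z_s}\right)
=\sum_{i\neq j}
\frac{\langle\alpha_{\mathsf c(i)},\alpha^\vee_{\mathsf c(j)}\rangle}{t_j-t_i},
\qquad j=1,\dots,m,
\end{gather}
in unknowns $t_j\in\C$ with colours $\mathsf c(j)\in\{1,\dots,R\}$. Terms with
zero numerator are omitted, and the other denominators must be nonzero. The
solutions are the \emph{critical points} of a master function. A critical point
is \emph{cyclotomic} if the collection of pairs $(t_j,\mathsf c(j))$ is stable
under $(t,k)\mapsto(-t,\bar k)$. Such points arise in the Bethe ansatz for the
cyclotomic Gaudin model \cite{ViY}.

Critical points come in families, the \emph{populations} of \cite{MV1,ScV}. In
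type $A$, Mukhin and Varchenko \cite{MV1} identified each population with the
variety of full flags in a space of polynomials. The main theorem of Varchenko
and Young \cite[Section~5]{VY} is the cyclotomic counterpart. It attaches to a
cyclotomic critical point a space $\K=\KS\oplus\KO$ of polynomials in $x^{1/2}$
with prescribed ramification. This space has a canonical nondegenerate bilinear
form, skew-symmetric on $\KS$ and symmetric on $\KO$, and the cyclotomic
population is isomorphic to the product $\FL^\perp(\KS)\times\FL^\perp(\KO)$ of
varieties of isotropic full flags. When a cyclotomic generation procedure is
available, the population is the closure of the set of points it generates.

The proof in \cite{VY} takes from \cite{MV1} the construction of $\K$ by
repeated generation, the embedding of its flag variety, and an identity for
Wronskians of Wronskians. It then computes the exponents of the dual space at
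infinity, proves self-duality by induction along a flag, and finds the
symmetries of the form by building a normalized Witt basis. A second approach
is due to Lacroix and Vicedo \cite{LV}. For any semisimple Lie algebra, they
identify the cyclotomic Miura opers over a given cyclotomic oper with the fixed
points of an automorphism of the flag variety. Their starting point is a
connection which is assumed to be monodromy-free on a cover of $\PP^1$, with a
dominant coweight at the origin.

Here we prove the theorem directly from \eqref{be}; see Theorems~\ref{mainthm}
and~\ref{genthm}. We use no result from the papers above, and we need neither
Witt bases nor opers. There are two main steps.

In Section~\ref{critsec} we construct $\K$ by solving a triangular system
$r_k'=f_kr_{k+1}$. The equations \eqref{be} say that the $f_k$ have no
residues. One integration by parts shows that the later integrands have none
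either, and it also gives the ramification at every finite point, the origin
included. See Theorem~\ref{kerthm}. This replaces the task of following the
Bethe equations through a chain of generation steps, as in \cite{MV1,MV2}.

In Section~\ref{dualsec} we expand the Wronskian of a basis of $\K$ along a
row. Taking a determinant in the resulting identities shows that passing to the
orthogonal flag corresponds to the symmetry $(t,k)\mapsto(-t,\bar k)$; see
Theorem~\ref{isothm}. Replacing $x$ by $-x$ in the same identities gives the
symmetries of the form; see Theorem~\ref{symthm}.

Several of the tools are old. The factorization and adjoint identities in
Lemmas~\ref{matlem} and~\ref{adjlem} go back to Frobenius \cite{Fr}, and the
link between symmetric factorizations and isotropic spaces of solutions is also
classical \cite{Ze}. The triangular system is the Miura oper of \cite{MVop} in
a diagonal gauge; compare the regularized connection of \cite{LV}. The map from
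flags to tuples, and the reading of generation as a change of one subspace in a
flag, are from \cite{MV1}. That a subspace and its orthogonal complement have
the same Wronskian is a feature of the non-cyclotomic self-dual spaces of
\cite{LM,MV1}. The cyclotomic definitions are those of \cite{VY}. Three side
assertions of \cite{VY} need correction, and we explain them in
Remark~\ref{corrrem}.

\section{Critical points and spaces of quasi-polynomials}\label{critsec}

\subsection{Data and notation}
Write $R=2n-1$ or $R=2n$, with $n\geq1$, and put
$\lambda_k:=\langle\Lambda_0,\alpha_k^\vee\rangle=\lambda_{\bar k}$. As in
\cite[Section~5.1]{VY}, we fix $p\in\{0,\dots,n\}$ and assume that
\begin{itemize}
\item if $k\notin\{p,\bar p\}$, then $\lambda_k\in\Z_{\geq0}$, and $\lambda_k$
is even when $k=\bar k$;
\item if $0<p<\bar p$, then $\lambda_p\in-\frac12+\Z_{\geq0}$;
\item if $p=\bar p$, then $\lambda_p$ is a positive odd integer.
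\end{itemize}
Set
\begin{gather*}
T_k:=x^{\lambda_k}\prod_{s=1}^N(x-z_s)^{\langle\Lambda_s,\alpha_k^\vee\rangle}
(x+z_s)^{\langle\Lambda_s,\alpha_{\bar k}^\vee\rangle},\qquad
\Theta_k:=\prod_{i<k}T_i^{k-i},\qquad P:=T_1\cdots T_R.
\end{gather*}
(Our $T_k$ is the $\tilde T_k$ of \cite{VY}.)

We work in the field $\LL:=\C(x^{1/2})$, with derivation $\partial=d/dx$.
Elements of $\C[x^{1/2}]$ are called \emph{quasi-polynomials}. Regularity and
residues refer to the affine line with coordinate $x^{1/2}$. In particular
$T_k\,dx$ is regular everywhere, because $\lambda_k\geq-\frac12$. The symbol
$\simeq$ means equality up to a nonzero constant factor. The \emph{divided
Wronskian} is
\begin{gather*}
\Wd(u_1,\dots,u_k):=\Wr(u_1,\dots,u_k)/\Theta_k,\qquad
\Wr(u_1,\dots,u_k):=\det\big(u_j^{(i-1)}\big)_{i,j=1}^k.
\end{gather*}

Let $\tau$ be the automorphism $x^{1/2}\mapsto\sqrt{-1}\,x^{1/2}$ of $\LL$. It
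gives a meaning to the substitution $x\mapsto-x$, and
$\tau\partial=-\partial\tau$. We say $u\in\LL$ has \emph{sign} $\pm1$ if
$\tau^2u=\pm u$. Thus the quasi-polynomials of sign $+1$ are the polynomials in
$x$. Put
\begin{gather*}
\kappa:=\begin{cases}-1,&p>0,\\+1,&p=0,\end{cases}\qquad
S:=\{1,\dots,p\}\cup\{R+2-p,\dots,R+1\}.
\end{gather*}
The sum $\lambda_1+\dots+\lambda_R$ is an integer, odd exactly when $p>0$, and
$P$ is $x^{\lambda_1+\dots+\lambda_R}$ times a polynomial in $x^2$. So our
assumptions give
\begin{gather}
\tau T_k\simeq T_{\bar k},\qquad \tau P=\kappa P,\label{tauT}\\
T_1\cdots T_{k-1}\ \text{has sign $-\kappa$ if $k\in S$, and sign $\kappa$
otherwise}.\label{signT}
\end{gather}

\subsection{Tuples and differential operators}
A \emph{tuple} is a point $\bm y=(y_1,\dots,y_R)$ of $\PP(\C[x^{1/2}])^R$. It
is \emph{cyclotomic} if $\tau y_{\bar k}\simeq y_k$ for all $k$. We choose
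representatives $y_k$, put $y_0=y_{R+1}=1$, and define
\begin{gather*}
q_k:=T_1\cdots T_{k-1}\frac{y_k}{y_{k-1}},\qquad
f_k:=\frac{q_{k+1}}{q_k}=\frac{T_ky_{k-1}y_{k+1}}{y_k^2},\qquad
\D_k:=\Big(\partial-\frac{q_k'}{q_k}\Big)\cdots
\Big(\partial-\frac{q_1'}{q_1}\Big),
\end{gather*}
with $\D_0=1$. The \emph{fundamental operator} of $\bm y$ is
$\D(\bm y):=\D_{R+1}$. Kernels are taken in $\LL$.

A tuple of polynomials \emph{represents} the point $(t_j,\mathsf c(j))_{j=1}^m$
if $y_k\simeq\prod_{\mathsf c(j)=k}(x-t_j)$. It is \emph{generic} if, for each
$k$, no root of $y_k$ is a root of $y_{k+1}$ or a zero or pole of $T_k$. The
equations \eqref{be} make sense exactly when $\bm y$ is generic and each $y_k$
has simple roots. In that case $f_k\,dx$ is singular only at the roots $t$ of
$y_k$, where $f_k$ has a double pole as a function of $x$. The equation for $t$
says that the logarithmic derivative of $(x-t)^2f_k$ vanishes at $t$, that is,
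that the residue is zero. Therefore, for such tuples,
\begin{gather}\label{res}
\bm y\ \text{represents a critical point}\quad\Longleftrightarrow\quad
\text{each $f_k$ has a primitive in $\LL$}.
\end{gather}

Given any tuple $\bm y$ and a row vector $u\in\LL^{R+1}$, let $g=(g_{i,j})$ be
the square matrix with rows $r_k:=q_k^{-1}\D_{k-1}u$. Since $\D_ku=q_kr_k'$,
these rows are also determined by
\begin{gather}\label{sys}
y_1r_1=u,\qquad r_k'=f_kr_{k+1},\qquad k=1,\dots,R.
\end{gather}

\begin{lem}\label{matlem}
We have
\begin{gather}\label{minor}
\Wd(u_{j_1},\dots,u_{j_k})=y_k\det(g_{i,j_l})_{i,l=1}^k.
\end{gather}
The matrix $g$ is upper unitriangular if and only if
\begin{gather}\label{princ}
\Wd(u_1,\dots,u_k)=y_k,\qquad k=1,\dots,R+1,
\end{gather}
and in that case $\ker\D_k=\spn(u_1,\dots,u_k)$ for every $k$.
\end{lem}

\begin{proof}
The operator $\D_{i-1}$ is monic of order $i-1$. So row operations replace the
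rows $u^{(i-1)}$ of a Wronskian by $q_ir_i$, and \eqref{minor} follows from
$q_1\cdots q_k=\Theta_ky_k$. Hence \eqref{princ} says that the leading
principal minors of $g$ equal $1$. This holds if $g$ is unitriangular.
Conversely, suppose it holds, and that the first $k-1$ columns have
unitriangular form. Then $g_{k,k}=1$, and so $g_{i,k}=0$ for $i>k$ by
\eqref{sys}. Finally, $\D_ku_j=q_kg_{k,j}'=0$ for $j\leq k$, and
$u_1,\dots,u_k$ are independent because their Wronskian is nonzero.
\end{proof}

\subsection{The space attached to a critical point}
Write $\alpha_k=\epsilon_k-\epsilon_{k+1}$ with the $\epsilon_k$ orthonormal,
let $\rho$ be the half-sum of the positive roots, and put
\begin{gather*}
\Lambda:=\Lambda_0+\sum_{s=1}^N(\Lambda_s+\sigma\Lambda_s),\qquad
\Lambda_\infty(\bm y):=\Lambda-\sum_{k=1}^R(\deg y_k)\alpha_k.
\end{gather*}

\begin{defn}[{cf.\ \cite[Definition~5.2]{VY}}]
A space $\K\subset\C[x^{1/2}]$ of dimension $R+1$ is \emph{framed} if, for each
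$k=1,\dots,R+1$, the divided Wronskians of $k$ elements of $\K$ are
quasi-polynomials with no common zero. It has \emph{weight
$\tilde\Lambda_\infty$ at infinity} if it has a basis of degrees
$d_1<\dots<d_{R+1}$, where
$d_k=\langle\Lambda+\rho,\epsilon_1\rangle
-\langle\tilde\Lambda_\infty+\rho,\epsilon_k\rangle$.
It is \emph{decomposable} if $\tau^2\K=\K$.
\end{defn}

\begin{thm}\label{kerthm}
Let $\bm y$ represent a critical point. Then $\K:=\ker\D(\bm y)$ is framed and
decomposable. It has weight $\tilde\Lambda_\infty$ at infinity, where
$\tilde\Lambda_\infty+\rho$ is the dominant weight in the Weyl orbit of
$\Lambda_\infty(\bm y)+\rho$.
\end{thm}

\begin{proof}
By \eqref{res}, $f_k=h_k'$ for some $h_k\in\LL$. The function $h_k$ has a
simple pole in $x$ at each root of $y_k$ and is regular elsewhere. So $y_kh_k$
is a quasi-polynomial, and it is nonzero at the zeros of $y_k$.

Let $e_1,\dots,e_{R+1}$ be the standard basis of $\LL^{R+1}$. By descending
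induction we construct rows $r_k\in e_k+\sum_{j>k}\LL e_j$ such that
$r_k'=f_kr_{k+1}$ and
\begin{gather}\label{reg}
r_k\ \text{is regular where $y_k\neq0$},\qquad
\hat r_k:=r_k-h_kr_{k+1}\ \text{is regular where $y_{k+1}\neq0$}.
\end{gather}
As $y_k$ and $y_{k+1}$ have no common zero, this makes
\begin{gather}\label{yr}
y_kr_k=y_k\hat r_k+(y_kh_k)r_{k+1}
\end{gather}
regular everywhere. Start with $r_{R+1}=e_{R+1}$ and $r_R=e_R+h_Re_{R+1}$. For
$k<R$ we have
\begin{align*}
f_kr_{k+1}\,dx&=\frac{y_{k-1}\,(y_{k+1}r_{k+1})}{y_k^2}\,T_k\,dx,\\
f_kr_{k+1}\,dx-d(h_kr_{k+1})
&=-\frac{(y_kh_k)(y_{k+2}r_{k+2})}{y_{k+1}^2}\,T_{k+1}\,dx.
\end{align*}
The first differential is regular where $y_k\neq0$, and the second where
$y_{k+1}\neq0$. They have the same residues, so all these residues vanish.
Hence $f_kr_{k+1}$ has a primitive $r_k$ of the required shape, and the two
formulas give \eqref{reg}.

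Put $u:=y_1r_1$. By Lemma~\ref{matlem}, its entries are a basis of $\K$, and
their divided Wronskians of order $k$ are the coordinates of
\begin{gather*}
r_1\wedge\dots\wedge r_{k-1}\wedge y_kr_k.
\end{gather*}
Fix a point $a$. For each $j<k$ with $y_j(a)=0$, replace $r_j$ by $\hat r_j$.
The product is unchanged, and all its factors are now regular at $a$. The value
of the last factor is a nonzero multiple of $r_k(a)$ if $y_k(a)\neq0$, and of
$r_{k+1}(a)$ otherwise, by \eqref{yr}. So the values of the factors are nonzero
rows in echelon form, and the product is regular and nonzero at $a$. Thus $\K$
is framed. It is decomposable because $\D(\bm y)$ has coefficients in $\C(x)$.

Finally, $\D(\bm y)$ sends $x^d+\cdots$ to $\prod_k(d-m_k)\,x^{d-R-1}+\cdots$,
where the dots are terms of lower degree and
\begin{gather*}
m_k:=\deg q_k+k-1=\langle\Lambda+\rho,\epsilon_1\rangle
-\langle\Lambda_\infty(\bm y)+\rho,\epsilon_k\rangle.
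\end{gather*}
So the $R+1$ distinct degrees occurring in $\K$ are $m_1,\dots,m_{R+1}$.
Putting them in increasing order moves $\Lambda_\infty(\bm y)+\rho$ into the
dominant chamber.
\end{proof}

\section{Flags and tuples}\label{flagsec}

In this section and the next, $\K$ is any framed decomposable space. It need
not come from a critical point.

\subsection{The map $\beta$}
Let $\FL(\K)$ be the variety of full flags
$\F=(F_1\subset\dots\subset F_{R+1}=\K)$. A basis $u$ is \emph{adjusted} to
$\F$ if $F_k=\spn(u_1,\dots,u_k)$ for all $k$. Using such a basis, define the
tuple
\begin{gather*}
\beta(\F):=\big(\Wd(u_1,\dots,u_k)\big)_{k=1}^R.
\end{gather*}
The quasi-polynomial $\Wd(u_1,\dots,u_{R+1})$ has no zeros, so it is a nonzero
constant. After rescaling $u_{R+1}$ we therefore have \eqref{princ} with
$\bm y=\beta(\F)$, and the matrix $g$ is unitriangular.

\begin{prop}\label{embprop}
The map $\beta$ is a closed embedding. Its image is the set of tuples $\bm y$
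with $\ker\D(\bm y)=\K$.
\end{prop}

\begin{proof}
If $\bm y=\beta(\F)$, then $F_k=\ker\D_k$ by Lemma~\ref{matlem}. Conversely,
let $\ker\D(\bm y)=\K$ and put $F_k:=\ker\D_k$. Then $\D_{k-1}$ embeds
$F_k/F_{k-1}$ in $\C q_k$. Since $\dim\K=R+1$, each of these embeddings is
onto. Choosing $u_k\in F_k$ with $\D_{k-1}u_k=q_k$ makes $g$ unitriangular, so
$\bm y=\beta(\F)$.

The components of $\beta$ are linear in the Pl\"ucker coordinates, so $\beta$
is a morphism, and its image is closed because $\FL(\K)$ is projective. Given a
tuple in the image, choose a point $a\neq0$ at which no $y_i$ or $T_i$
vanishes. For tuples $\bm y$ near the given one, the functionals
$v\mapsto(\D_jv)(a)$, $j=0,\dots,R$, on $\K$ depend regularly on $\bm y$. They
are independent, since the Wronskian of $\K$ is nonzero at $a$. Those with
$j\geq k$ vanish on $F_k$, and hence cut it out. So $\beta^{-1}$ is a morphism.
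\end{proof}

\emph{Elementary generation in direction $k$} replaces the entry $y_k$ of a
tuple by $y_k\int f_k\,dx$, with any constant of integration. If
$\bm y=\beta(\F)$, then $g_{k,k+1}'=f_k$ by \eqref{sys}. So by \eqref{minor}
the possible new entries are
\begin{gather}\label{gen}
y_k(g_{k,k+1}+c)=\Wd(u_1,\dots,u_{k-1},u_{k+1}+cu_k),\qquad c\in\C.
\end{gather}
In other words, elementary generation replaces $F_k$ by an arbitrary other
subspace lying strictly between $F_{k-1}$ and $F_{k+1}$.

\begin{prop}\label{critprop}
Every generic tuple of polynomials in the image of $\beta$ represents a
critical point.
\end{prop}

\begin{proof}
By \eqref{gen}, $f_k=(\eta/y_k)'$ for a quasi-polynomial $\eta$. At a root of
$y_k$ of multiplicity $\mu$, the left side has a pole of order $2\mu$ in $x$,
and the right side a pole of order at most $\mu+1$. So $\mu=1$, and
\eqref{res} applies.
\end{proof}

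\subsection{The gradation}
Let $\KS$ and $\KO$ consist of the elements of $\K$ of sign $-\kappa$ and
$\kappa$ respectively. Thus $\KS=\K\cap\C[x]$ and $\KO=\K\cap x^{1/2}\C[x]$
when $p>0$. A flag is \emph{decomposable} if $\tau^2\F=\F$. It then has an
adjusted basis with each $u_k$ in $\KS$ or $\KO$, and its \emph{type} is the
set $Q:=\{k\colon u_k\in\KS\}$. The flags of a given type form a variety
$\FL_Q(\K)$, which is identified with $\FL(\KS)\times\FL(\KO)$ by intersecting
with the two summands.

\begin{lem}\label{typelem}
We have $\dim\KS=2p$. If $\beta(\F)$ is cyclotomic, then $\F$ is decomposable.
The tuple $\beta(\F)$ consists of polynomials if and only if
$\F\in\FL_S(\K)$.
\end{lem}

\begin{proof}
Choose a basis of $\K$, with each element in $\KS$ or $\KO$, whose orders
$a_1<\dots<a_{R+1}$ at $x=0$ are distinct. By the Vandermonde formula, the
least order of a Wronskian of $k$ elements of $\K$ is
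$a_1+\dots+a_k-\binom k2$. Since $\K$ is framed, this is the order of
$\Theta_k$. Hence $a_k-k+1$ is the order of $T_1\cdots T_{k-1}$. By
\eqref{signT}, the $k$th basis vector lies in $\KS$ exactly when $k\in S$.

Next, $\beta$ is injective and commutes with $\tau^2$. So $\F$ is decomposable
whenever $\bm y=\beta(\F)$ satisfies $\tau^2y_k\simeq y_k$ for all $k$. This
covers cyclotomic tuples and tuples of polynomials. For a decomposable flag,
$u_k$ has the same sign as
\begin{gather*}
\Wr(u_1,\dots,u_k)/\Wr(u_1,\dots,u_{k-1})=T_1\cdots T_{k-1}\,y_k/y_{k-1}.
\end{gather*}
By \eqref{signT}, the type is $S$ if and only if every $y_k$ has sign $+1$.
\end{proof}

\section{Duality and the bilinear form}\label{dualsec}

\subsection{Expanding the Wronskian}
Let $\K^\dag$ be the span of the divided Wronskians of $R$ elements of $\K$.
For any basis $u$ of $\K$, it is spanned by the entries of the vector $w$
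given by
\begin{gather*}
w_j:=(-1)^{j-1}\,\frac{\Wd(u_1,\dots,u_{j-1},u_{j+1},\dots,u_{R+1})}
{\Wd(u_1,\dots,u_{R+1})}.
\end{gather*}
We write $u\cdot w:=\sum_ju_jw_j$.

\begin{lem}\label{adjlem}
We have
\begin{gather}\label{gram}
u^{(i)}\cdot w^{(j)}=\begin{cases}0,&i+j<R,\\(-1)^iP,&i+j=R,\end{cases}
\end{gather}
and the equations with $j=0$ determine $w$. The vector $v:=\tau^{-1}w$
satisfies
\begin{gather}\label{comp}
\tau\Wd(v_{k+1},\dots,v_{R+1})\simeq\Wd(u_1,\dots,u_k),\qquad k=0,\dots,R.
\end{gather}
\end{lem}

\begin{proof}
For $j=0$, expand the determinant with rows $u^{(i)},u,u',\dots,u^{(R-1)}$
along its first row, and use $\Theta_{R+1}/\Theta_R=P$. These equations
determine $w$ because the matrix $U$ with rows $u,u',\dots,u^{(R)}$ is
invertible. The other cases follow by induction on $j$, since differentiating
$u^{(i)}\cdot w^{(j)}=0$ gives
$u^{(i)}\cdot w^{(j+1)}=-u^{(i+1)}\cdot w^{(j)}$.

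Now multiply $U$ on the right by the matrix with columns
$e_1,\dots,e_k,w^{(R-k)},\dots,w',w$. By \eqref{gram}, the last $R+1-k$ columns
of the product have $\pm P$ on the diagonal and zeros above it. Taking
determinants,
\begin{gather*}
\Theta_{R+1}\Wr(w_{k+1},\dots,w_{R+1})\simeq
P^{R+1-k}\,\Theta_k\Wd(u_1,\dots,u_k).
\end{gather*}
This is \eqref{comp}, because
$P^{R+1-k}\Theta_k/\Theta_{R+1}=\prod_{i>k}T_i^{i-k}\simeq\tau\Theta_{R+1-k}$
by \eqref{tauT}.
\end{proof}

The case $k=0$ of \eqref{comp} shows that the $w_j$ are independent, so
$\Wd\colon\bigwedge^R\K\to\K^\dag$ is an isomorphism. There is therefore a
perfect pairing of $\K$ with $\K^\dag$,
\begin{gather*}
\big(a,\Wd(b_1,\dots,b_R)\big):=\Wd(a,b_1,\dots,b_R),
\end{gather*}
and $w$ is the basis dual to $u$.

\subsection{Self-duality and isotropic flags}
Following \cite{VY}, call $\K$ \emph{cyclotomically self-dual} if
$\tau\K=\K^\dag$. It then carries the nondegenerate bilinear form
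\begin{gather*}
B(a,b):=(a,\tau b).
\end{gather*}
Put $F^\perp:=\{b\in\K\colon B(F,b)=0\}$, and let $\F^\perp$ be the flag formed
by the subspaces $F_k^\perp$. The flag $\F$ is \emph{isotropic} if
$\F^\perp=\F$. We write $\FL^\perp$ and $\FL^\perp_Q$ for the varieties of
isotropic flags in $\FL$ and $\FL_Q$.

\begin{thm}\label{isothm}
If the image of $\beta$ contains a cyclotomic tuple, then $\K$ is
cyclotomically self-dual. If $\K$ is cyclotomically self-dual, then
$\beta(\F)$ is cyclotomic exactly when $\F$ is isotropic.
\end{thm}

\begin{proof}
Let $u$ be adjusted to $\F$, let $\bm y=\beta(\F)$, and take $v$ as in
Lemma~\ref{adjlem}. If $\bm y$ is cyclotomic, then \eqref{comp} reads
$\Wd(v_{k+1},\dots,v_{R+1})\simeq y_{R+1-k}$. So $(v_{R+1},\dots,v_1)$
satisfies \eqref{princ} after rescaling, and Lemma~\ref{matlem} gives
$\tau^{-1}\K^\dag=\ker\D(\bm y)=\K$.

Now let $\K$ be cyclotomically self-dual and $\F$ arbitrary. Then
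$B(u_i,v_j)=\delta_{ij}$, so $F_k^\perp=\spn(v_{k+1},\dots,v_{R+1})$. By
\eqref{comp}, the tuple $\bm y^\perp:=\beta(\F^\perp)$ satisfies
$\tau y^\perp_{\bar k}\simeq y_k$. Thus $\bm y$ is cyclotomic if and only if
$\beta(\F^\perp)=\beta(\F)$, and $\beta$ is injective.
\end{proof}

\begin{thm}\label{symthm}
Let $\K$ be cyclotomically self-dual. Then
\begin{gather}\label{sym}
B(a,b)=\kappa B(\tau^2b,a),\qquad a,b\in\K.
\end{gather}
Consequently $B$ is the orthogonal sum of a skew-symmetric form on $\KS$ and a
symmetric form on $\KO$.
\end{thm}

\begin{proof}
By Lemma~\ref{adjlem}, two bases $u$, $v$ of $\K$ satisfy
$B(u_i,v_j)=\delta_{ij}$ if and only if
\begin{gather}\label{dualcrit}
u^{(i)}\cdot\tau v=(-1)^R\delta_{iR}P,\qquad i=0,\dots,R.
\end{gather}
Take such a pair. By \eqref{gram} we also have
$u\cdot(\tau v)^{(j)}=\delta_{jR}P$ for $j=0,\dots,R$. Applying $\tau$ and
using \eqref{tauT}, we get
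\begin{gather*}
(-1)^j\,\tau u\cdot(\tau^2v)^{(j)}=\kappa\,\delta_{jR}P.
\end{gather*}
This is \eqref{dualcrit} for the pair of bases $\tau^2v$, $\kappa u$. Hence
$\kappa B(\tau^2v_j,u_i)=\delta_{ij}=B(u_i,v_j)$, which proves \eqref{sym}.

So $B(a,b)=-B(b,a)$ whenever one argument lies in $\KS$, and $B(a,b)=B(b,a)$
whenever one argument lies in $\KO$. If there is one argument in each summand,
then both hold and $B(a,b)=0$.
\end{proof}

\begin{cor}\label{flagcor}
Let $\K$ be cyclotomically self-dual. Then $\FL^\perp(\K)$ is the disjoint
union of the varieties $\FL^\perp_Q(\K)$, over the $2p$-element subsets
$Q\subset\{1,\dots,R+1\}$ stable under $k\mapsto R+2-k$. Each of them is
isomorphic to $\FL^\perp(\KS)\times\FL^\perp(\KO)$.
\end{cor}

\begin{proof}
Isotropic flags are decomposable, by Theorem~\ref{isothm} and
Lemma~\ref{typelem}. The summands $\KS$ and $\KO$ are orthogonal, so
$\F\mapsto\F^\perp$ reflects the type of a decomposable flag by
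$k\mapsto R+2-k$, and replaces the flag induced in each summand by its
orthogonal flag there. Now take fixed points.
\end{proof}

\section{Cyclotomic populations}\label{popsec}

\subsection{The population as a variety of flags}
Let $\bm y$ represent a cyclotomic critical point. Its \emph{cyclotomic
population} $\mathcal P(\bm y)$ is the set of all cyclotomic tuples of
polynomials whose fundamental operator is $\D(\bm y)$. Part (ii) below shows
that this is the variety so named in \cite[Section~5.10]{VY}.

\begin{thm}[Varchenko--Young]\label{mainthm}
Let $\bm y$ represent a cyclotomic critical point, and let
$\K=\ker\D(\bm y)$.
\begin{enumerate}[\rm(i)]
\item The space $\K$ is framed, decomposable and cyclotomically self-dual, with
the weight at infinity given in Theorem~\ref{kerthm}. Under $B$ it is the
orthogonal sum of the symplectic space $\KS$, of dimension $2p$, and the
orthogonal space $\KO$, of dimension $R+1-2p$.
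\item The map $\beta$ restricts to an isomorphism from $\FL_S^\perp(\K)$ onto
$\mathcal P(\bm y)$. In particular $\bm y$ comes from an isotropic flag of type
$S$, and
\begin{gather*}
\mathcal P(\bm y)\cong\FL^\perp(\KS)\times\FL^\perp(\KO).
\end{gather*}
\item Every generic tuple in $\mathcal P(\bm y)$ represents a cyclotomic
critical point.
\end{enumerate}
\end{thm}

\begin{proof}
By Theorem~\ref{kerthm}, Sections~\ref{flagsec} and~\ref{dualsec} apply to
$\K$. By Proposition~\ref{embprop}, $\beta$ is an embedding, and
$\mathcal P(\bm y)$ is the set of cyclotomic tuples of polynomials in its
image. This set contains $\bm y$. Theorems~\ref{isothm} and~\ref{symthm} and
Lemma~\ref{typelem} now give (i), and show that
$\beta^{-1}(\mathcal P(\bm y))=\FL^\perp_S(\K)$. Corollary~\ref{flagcor}
completes (ii), and (iii) is Proposition~\ref{critprop}.
\end{proof}

The converse statement of \cite{VY} has been proved along the way. In any
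framed, decomposable, cyclotomically self-dual space, an isotropic flag of type
$S$ with generic tuple gives a cyclotomic critical point, by
Lemma~\ref{typelem}, Proposition~\ref{critprop} and Theorem~\ref{isothm}.

\begin{rem}\label{corrrem}
Our formulation departs from that of \cite{VY} at three points, in each case
of necessity.

(a) The pieces in Corollary~\ref{flagcor} are called irreducible in \cite{VY}.
Each has two components when $\dim\KO$ is even and positive.

(b) In \cite{VY} the weight $\Lambda-\tilde\Lambda_\infty$ is taken to lie in
the root lattice, which forces $d_1\in\Z$. This need not hold for the space of
a cyclotomic critical point. Take $R=3$, $p=1$ and
\begin{gather*}
(T_1,T_2,T_3)=\big(x^{1/2}(x-1)^2,\,1,\,x^{1/2}(x+1)^2\big),\qquad
\bm y=(3x^2+6x-1,\,1,\,3x^2-6x-1).
\end{gather*}
Then $\Wr(y_k,x^{3/2})\simeq T_k$ for $k=1,3$, so \eqref{res} holds, and the
degrees in $\K$ are $\frac32,2,6,\frac{13}2$. For this reason we defined $\KS$
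and $\KO$ by sign rather than by degree. The two definitions agree under the
assumption of \cite{VY}.

(c) It is asserted in \cite[Section~5.10]{VY} that the generic tuples are dense
in $\mathcal P(\bm y)$. This is true for $p=n$, as we show next, but it can
fail for $p<n$. Take $R=2$, $p=0$, $T_1=T_2=x$ and $\bm y=(1,1)$. Then
$\K=\spn(1,x^2,x^4)$, and $\mathcal P(\bm y)$ consists of the tuples
$\big((a+bx^2)^2,(a+bx^2)^2\big)$, of which only $\bm y$ is generic.
\end{rem}

\subsection{Generation when $p=n$}
For $p=n$ there is a second definition of the population, by means of
\emph{cyclotomic generation} \cite[Section~4]{VY}. In direction $k$, this is
the following operation on a tuple representing a cyclotomic critical point.
\begin{itemize}
\item If $|k-\bar k|\neq1$, perform elementary generation in direction $k$,
with new entry $\hat y_k$. If $k\neq\bar k$, also replace $y_{\bar k}$ by
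$\tau\hat y_k$.
\item If $|k-\bar k|=1$, perform elementary generation in the directions $k$,
$\bar k$, $k$ in turn. The first and third constants of integration are fixed
by requiring the new entries to have signs $-1$ and $+1$ respectively.
\end{itemize}
In both cases one constant of integration remains free.

\begin{thm}[Varchenko--Young]\label{genthm}
Let $p=n$, and let $\bm y$ represent a cyclotomic critical point. Then
$\mathcal P(\bm y)$ is isomorphic to the variety of isotropic full flags in a
symplectic space of dimension $2n$. It is the Zariski closure of the set of
critical points obtained from $\bm y$ by repeated cyclotomic generation.
\end{thm}

\begin{proof}
Here $\dim\KO\leq1$, so $X:=\FL_S^\perp(\K)\cong\FL^\perp(\KS)$ is the flag
variety of $\mathrm{Sp}_{2n}$. For $\F\in X$, let $\ell_k(\F)$ be the set of
flags in $X$ which agree with $\F$ outside the positions $k$ and $\bar k$.
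These sets are the fibres of the $\PP^1$-bundle
$X\to\mathrm{Sp}_{2n}/\mathsf P_k$, where $\mathsf P_k=\mathsf P_{\bar k}$ is a
minimal parabolic subgroup. The $\mathsf P_k$ generate $\mathrm{Sp}_{2n}$, so
any two points of $X$ are joined by a chain of such lines.

Let $Y\subset X$ be the set of flags whose tuples are reached from $\bm y$
through generic tuples, and let $\overline Y$ be its closure. By
Lemma~\ref{linelem} below, $\ell_k(\F)\subset\overline Y$ for all $\F\in Y$.
This condition on $\F$ is closed, because a bundle projection is an open map.
So it holds for all $\F\in\overline Y$, and therefore $\overline Y=X$.
\end{proof}

\begin{lem}\label{linelem}
Let $\F\in X$ have generic tuple $\bm y=\beta(\F)$. Cyclotomic generation in
direction $k$ produces exactly the tuples of the flags in
$\ell_k(\F)\setminus\{\F\}$. All but finitely many of them are generic.
\end{lem}

\begin{proof}
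Choose an adjusted basis $u$ with each $u_j$ in $\KS$ or $\KO$.

Suppose $|k-\bar k|\neq1$. Each subspace strictly between $F_{k-1}$ and
$F_{k+1}$ is the $k$th term of exactly one flag in $\ell_k(\F)$. The tuple of
that flag is cyclotomic by Theorem~\ref{isothm}, so the first claim follows
from \eqref{gen}.

Suppose $|k-\bar k|=1$, so that $R=2n$ and $k\in\{n,n+1\}$. Write
$(u_n,u_{n+1},u_{n+2})=(a,o,b)$, where $a,b\in\KS$ and $o\in\KO$. By
\eqref{gen} and the sign conditions, the three steps change this part of the
basis as follows:
\begin{align*}
k=n\colon&\quad (a,o,b)\to(o,a,b)\to(o,b+ca,a)\to(b+ca,o,a),\\
k=n+1\colon&\quad (a,o,b)\to(a,b,o)\to(b+ca,a,o)\to(b+ca,o,a).
\end{align*}
As $c$ runs over $\C$, the last flag runs over $\ell_k(\F)\setminus\{\F\}$.

For the second claim we may assume $k\leq n$. The new tuple $\hat{\bm y}$ is
cyclotomic, so it is generic provided that $\hat y_k$ is nonzero at the zeros
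and poles of $T_k$ and is coprime to $\hat y_{k\pm1}$. In both cases
$\hat y_k=\eta+cy_k$ with $\eta$ independent of $c$. A point at which
$y_k\neq0$ is thus a root of $\hat y_k$ for only one $c$. This deals with
$T_k$, and with every neighbouring entry which has not changed.

It remains to compare $\hat y_n$ and $\hat y_{n+1}$ when $R=2n$ and $k=n$. By
\eqref{minor},
\begin{gather*}
\hat y_n=y_n(c+g_{n,n+2}),\qquad
\hat y_{n+1}=y_{n+1}(c+g_{n,n+2}-g_{n,n+1}\,g_{n+1,n+2}).
\end{gather*}
A common root is a root of the polynomial
\begin{gather*}
y_{n+1}\hat y_n-y_n\hat y_{n+1}=y_ny_{n+1}\,g_{n,n+1}\,g_{n+1,n+2}.
\end{gather*}
This polynomial does not depend on $c$, and it is nonzero because
$g_{j,j+1}'=f_j\neq0$. At each of its roots one of $y_n$, $y_{n+1}$ is nonzero,
so each root excludes at most one value of $c$.
\end{proof}

\end{document}
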